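\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}_n}
\newcommand{\Het}{\mathrm{H}_{\textup{\'et}}}
\newcommand{\Pic}{\mathrm{Pic}}

\title{Counting torsors under the universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma proved that for $g\geq3$ the torsors under the universal Jacobian over
the complex moduli stack $\Mg$ form a cyclic group of order $2g-2$,
generated by $\Pic^1$. We give a short elementary proof, which also covers
$g=2$. A decomposition of the surface into $2g-2$ pairs of pants shows that
there are at most $2g-2$ torsors, and curves with automorphisms show that
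the Picard scheme supplies that many.
\end{abstract}

\maketitle

\section{Introduction}
All schemes and stacks are defined over $\mathbb{C}$.

\subsection{Main result}
Fix $g\geq2$. Write $\pi\colon\mathcal{M}_{g,1}\to\Mg$ for the universal
curve over the stack of smooth curves of genus $g$, and $\Pic^d$ for the
degree-$d$ component of its relative Picard scheme. Each $\Pic^d$ is a
torsor under the universal Jacobian $J=\Pic^0$, and $[\Pic^d]=d\,[\Pic^1]$.

\begin{theorem}\label{main}
For every $g\geq2$, the group $\Het^1(\Mg,J)$ is cyclic of order $2g-2$,
generated by $[\Pic^1]$.
\end{theorem}

For $g\geq3$ this is due to Ma \cite[Theorem 1]{Ma}. The problem appears in
the work of Hartlieb and Pi \cite{HP}, who solved its analogue for plane
curves. Ma's proof, the only earlier one we know, combines Leray spectral
sequences with the strong Franchetta theorem, its topological version
\cite{HR}, the Brauer groups of $\Mg$ and $\mathcal{M}_{g,1}$, and
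homological stability in degree three. We use none of these. Apart from
foundational facts, our input is that the mapping class group is generated
by Lickorish's Dehn twists.

\subsection{Sketch of the proof}
First, every $J$-torsor has finite order, so it comes from a $J[n]$-torsor
for some $n$. This step is standard for abelian schemes over regular bases,
compare \cite[Chapter XIII]{Ra}. It leaves us to count crossed homomorphisms
from the mapping class group to the mod $n$ homology of the surface, up to
coboundaries.

Next, we attach to such a crossed homomorphism one element of $\Z/n\Z$, its
value on a pair of pants. This element determines the cohomology class, and
it is killed by $2g-2$ because the surface is a union of $2g-2$ pairs of
pants. The resulting bound is known. It follows from Morita's computation of
twisted homology \cite{Mo}, and appears as an auxiliary step in
\cite[Proposition 4]{Ma}. Our direct proof, given in the last section, is
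modelled on the generalized winding number functions of Humphries and
Johnson \cite{HJ}. See also \cite{Tr} for the link between winding numbers
and crossed homomorphisms, and \cite{Vi} for a related computation on Dehn
twist generators.

Finally, we show that $\Pic^d$ has a section only if $2g-2$ divides $d$. For
$g\geq3$ this is part of the strong Franchetta theorem \cite{Me,Sc}. We
obtain it instead by evaluating the section at one curve with automorphisms
when $g$ is odd, and at two when $g$ is even.

\section{Preparation}

\subsection{Finite covers of $\Mg$}
Let $S$ be a closed oriented surface of genus $g$ and $\Gamma_g$ its mapping
class group. For $n\geq1$, put $\HH=\mathrm{H}_1(S,\Z/n\Z)$, with its
perfect intersection pairing $\langle\ ,\ \rangle$.

The stack $\Mg$ is smooth and irreducible, and its analytification is the
quotient of the contractible Teichm\"uller space by $\Gamma_g$
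\cite[Chapter XV]{ACG}. By the Riemann existence theorem
\cite[XII, Th\'eor\`eme 5.1]{SGA1}, applied on \'etale charts, finite
\'etale covers of $\Mg$ are therefore equivalent to finite $\Gamma_g$-sets.
The cover $J[n]$ corresponds to $\HH$. Comparing torsors on the two sides
gives
\begin{equation}\label{comparison}
\Het^1(\Mg,J[n])\cong\mathrm{H}^1(\Gamma_g,\HH).
\end{equation}

\subsection{Dehn twists}
By a \emph{circle} we mean an oriented nonseparating simple closed curve
$c\subset S$. We write $[c]\in\HH$ for its class and $T_c\in\Gamma_g$ for its
Dehn twist, which does not depend on the orientation of $c$. Twists about
disjoint circles commute, and with a suitable sign convention
\begin{equation}\label{twist}
T_cv=v+\langle[c],v\rangle[c],\qquad fT_c=T_{f(c)}f
\qquad(v\in\HH,\ f\in\Gamma_g),
\end{equation}
see \cite[Section 3.3 and Proposition 6.3]{FM}.

Call a pair of pants $Y\subset S$ \emph{nonseparating} if $S\setminus Y$ is
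connected. Its oriented boundary then consists of three circles whose
classes add up to zero. By the classification of surfaces,
orientation-preserving homeomorphisms of $S$ act transitively on circles,
and on nonseparating pairs of pants \cite[Section 1.3]{FM}.

View $S$ as the double of a disc with $g$ holes, drawn here for $g=3$.
\begin{center}
\begin{tikzpicture}[scale=0.85]
\fill[gray!25] (0,-1.5) rectangle (3,0);
\draw[rounded corners=24pt] (-1.7,-1.5) rectangle (7.7,1.5);
\foreach \k/\x in {1/0,2/3,3/6}{
  \draw[fill=white] (\x,0) circle (0.4);
  \draw[very thick] (\x,0) circle (0.75);
  \node at (\x,1.1) {$b_{\k}$};
  \draw[very thick] (\x,-0.4) -- (\x,-1.5);
  \node at (\x-0.35,-1.15) {$a_{\k}$};}
\foreach \k/\x in {1/0,2/3}{
  \draw[very thick] (\x+0.4,0) -- (\x+2.6,0);
  \node at (\x+1.5,0.3) {$c_{\k}$};}
\end{tikzpicture}
\end{center}
The circles $b_1,\dots,b_g$ lie on one copy of the disc, while
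$a_1,\dots,a_g$ and $c_1,\dots,c_{g-1}$ are the doubles of the arcs shown.
Suitably oriented, the $a_i$ and $b_i$ give a symplectic basis of $\HH$. Up
to orientation, $a_i,c_i,a_{i+1}$ bound a nonseparating pair of pants. For
$i=1$ it is the double of the shaded region.

\begin{proposition}[{Lickorish, see \cite[Theorem 4.13]{FM}}]\label{lickorish}
The twists about the circles $a_i$, $b_i$, $c_i$ generate $\Gamma_g$.
\end{proposition}

In Section \ref{finish} we deduce the following bound from these facts.

\begin{proposition}\label{bound}
For every $n\geq1$, the group $\mathrm{H}^1(\Gamma_g,\HH)$ has at most
$2g-2$ elements.
\end{proposition}

\subsection{Invariant line bundles}
For an even integer $m\geq2$ and $r\in\{-1,m+1\}$, let
$$G_{m,r}=\langle x,y\mid yxy^{-1}=x^r,\ y^2=x^m\rangle.$$
This group has order $4m$, and $x$ has order $2m$. Indeed, $y^2=x^m$ is
central, so $x^{m(r-1)}=x^{r^2-1}=1$. For both values of $r$ this gives
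$x^{2m}=1$, hence $|G_{m,r}|\leq4m$. Conversely, for a primitive $2m$-th root
of unity $\zeta$, the matrices
$x=\left(\begin{smallmatrix}\zeta&0\\0&\zeta^r\end{smallmatrix}\right)$ and
$y=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$
satisfy the relations and generate a group of order $4m$.

The next lemma is an instance of the classical linearization of invariant
line bundles for groups with trivial Schur multiplier, compare \cite{Do}.

\begin{lemma}\label{invariant}
Let $G$ be a finite cyclic group or a group $G_{m,r}$, acting faithfully on
a smooth projective connected curve $C$. If the isomorphism class of a line
bundle $L$ is $G$-invariant, then $\deg L$ is an integer combination of
cardinalities of $G$-orbits.
\end{lemma}

\begin{proof}
Lift the generators of $G$ to $L$. The defining relations then hold up to
scalars in $\mathbb{C}^*$. In the cyclic case, rescale the lift so that its
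relation holds exactly. For $G_{m,r}$, rescale the lift of $x$ so that the
first relation holds, which is possible as $r\neq1$. Then rescale the lift
of $y$ so that the second holds, which does not affect the first. Now $G$
acts on $L$, and Hilbert's Theorem 90 for $\mathbb{C}(C)/\mathbb{C}(C)^G$
gives a nonzero invariant rational section. Its divisor is an integer
combination of orbits.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to torsion classes}

\begin{lemma}\label{torsion}
Every element of $\Het^1(\Mg,J)$ has finite order.
\end{lemma}

\begin{proof}
A $J$-torsor $P$ has a section over some nonempty affine scheme \'etale over
$\Mg$. Over a dense open substack $U\subseteq\Mg$, this scheme is finite
\'etale of some degree $n\geq1$. Summing the section over the $n$ sheets
gives a section over $U$ of the torsor $nP$ of class $n[P]$. It suffices to
extend this section to $\Mg$.

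Extensions are unique, since $J$ is separated over $\Mg$ and $\Mg$ is
reduced, so the problem is \'etale local. We may thus work over a smooth
connected variety $W$ on which $nP$ is trivial and the curve $X\to W$ has a
section. A section of $J$ over a dense open $W'\subseteq W$ is then
represented by a line bundle on $X_{W'}$
\cite[Section 8.1, Proposition 4]{BLR}. As $X$ is smooth, this bundle
extends to $X$ by taking the closure of a divisor. The extension has degree
zero on all fibers, because $W$ is connected.
\end{proof}

\subsection{Reduction to the mapping class group}
The exact sequence of \'etale sheaves
$0\to J[n]\to J\xrightarrow{n}J\to0$ and \eqref{comparison} give a surjection
$$\mathrm{H}^1(\Gamma_g,\HH)\twoheadrightarrow\Het^1(\Mg,J)[n].$$
By Lemma \ref{torsion}, any finite subset of $\Het^1(\Mg,J)$ lies in the
right-hand side for some $n$. Hence Proposition \ref{bound} yields
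\begin{equation}\label{upper}
|\Het^1(\Mg,J)|\leq2g-2.
\end{equation}

\subsection{Evaluating at curves with automorphisms}
Let $d$ be the order of $[\Pic^1]$. By \eqref{upper}, it remains to show
that $2g-2$ divides $d$.

The torsor $\Pic^d$ has a section over the stack $\Mg$. Its value at a curve
$C$ of genus $g$ is an $\mathrm{Aut}(C)$-invariant line bundle class of
degree $d$. We apply Lemma \ref{invariant} to the following connected
$G$-covers $C\to C/G$, given by their monodromy.

\smallskip
\emph{Suppose $g$ is odd.} Take $G=G_{g-1,g}$, of order $4g-4$. Send the two
standard free generators of the fundamental group of a once-punctured
elliptic curve to $x$ and $y$. The monodromy at the puncture is the
commutator $yxy^{-1}x^{-1}=x^{g-1}$, of order $2$. By Riemann--Hurwitz,
$2g(C)-2=(4g-4)/2$, so $C$ has genus $g$. The orbits have $2g-2$ or $4g-4$
points. Thus $2g-2$ divides $d$.

\smallskip
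\emph{Suppose $g$ is even.} An unramified cyclic cover of degree $g-1$ of a
genus-two curve has genus $g$, and all its orbits have $g-1$ points. Thus
$g-1$ divides $d$.

Now take $G=G_{g,-1}$, of order $4g$, and the cover of $\mathbb{P}^1$ with
three branch points and monodromies $x$, $y$, $(xy)^{-1}$. These have orders
$2g$, $4$, $4$, since $(xy)^2=y^2=x^g$. So
$$2g(C)-2=4g\left(1-\tfrac1{2g}-\tfrac14-\tfrac14\right)=2g-2.$$
The orbits have $2$, $g$ or $4g$ points, so $d$ is even. As $g-1$ is odd,
$2g-2$ divides $d$. \qed

\section{Proof of Proposition \ref{bound}}\label{finish}

\subsection{Values on Dehn twists}
Let $u\colon\Gamma_g\to\HH$ be a crossed homomorphism, so that
$u(fh)=u(f)+fu(h)$.

\begin{lemma}\label{winding}
For each circle $c$ there is a unique $w(c)\in\Z/n\Z$ with
$u(T_c)=w(c)[c]$. Reversing the orientation of $c$ changes the sign of
$w(c)$, and
\begin{equation}\label{equivariance}
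w(c)-w(f(c))=\langle f[c],u(f)\rangle\qquad\text{for all }f\in\Gamma_g.
\end{equation}
\end{lemma}

\begin{proof}
Moving the standard circles by a homeomorphism, we may assume that $c=a_1$.
Let $e$ be one of $c_1,a_2,b_2,\dots,a_g,b_g$, all of which are disjoint
from $c$. Applying $u$ to $T_cT_e=T_eT_c$ and using \eqref{twist}, we get
$$\langle[c],u(T_e)\rangle[c]=\langle[e],u(T_c)\rangle[e].$$
The classes $[c]$ and $[e]$ are linearly independent over $\Z/n\Z$, so
$u(T_c)$ is orthogonal to each such $[e]$. Since $[c_1]=\pm[a_1]\pm[a_2]$,
it is orthogonal to every basis vector other than $[b_1]$. It is therefore a
unique multiple of $[a_1]$.

The sign rule holds because $T_c$ does not depend on the orientation.
Finally, applying $u$ to $fT_c=T_{f(c)}f$ gives
$$u(f)+w(c)\,f[c]=w(f(c))\,f[c]+u(f)+\langle f[c],u(f)\rangle\,f[c],$$
which proves \eqref{equivariance}.
\end{proof}

\subsection{The value on a pair of pants}
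For a nonseparating pair of pants $Y$, let $w(\partial Y)$ be the sum of $w$
over its three oriented boundary circles. Their classes add up to zero, so
\eqref{equivariance} gives $w(\partial f(Y))=w(\partial Y)$ for all $f$. By
transitivity,
$$\tau(u):=w(\partial Y)\in\Z/n\Z$$
does not depend on $Y$. It is additive in $u$. For a coboundary $u(f)=fv-v$
we have $w(c)=\langle[c],v\rangle$, so $\tau(u)=0$. We obtain a homomorphism
$$\tau\colon\mathrm{H}^1(\Gamma_g,\HH)\to\Z/n\Z.$$
At most $2g-2$ elements of $\Z/n\Z$ are killed by $2g-2$, so
Proposition \ref{bound} follows from the next lemma.

\begin{lemma}
The map $\tau$ is injective, and $(2g-2)\tau=0$.
\end{lemma}

\begin{proof}
Suppose $\tau(u)=0$. Since the pairing is perfect, there is $v\in\HH$ with
$\langle[a_i],v\rangle=w(a_i)$ and $\langle[b_i],v\rangle=w(b_i)$ for all
$i$. Subtracting the coboundary of $v$, we may assume $w(a_i)=w(b_i)=0$. The
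pair of pants bounded by $a_i,c_i,a_{i+1}$ then gives $w(c_i)=\pm\tau(u)=0$.
So $u$ vanishes on the generators of Proposition \ref{lickorish}, and $u=0$.

For the second claim, take pairs of pants $Y_i$ indexed by
$i\in\Z/(2g-2)\Z$. Glue $Y_i$ to $Y_{i+1}$ along one boundary component if
$i$ is even, and along two if $i$ is odd, compatibly with orientations. This
necklace is a closed connected oriented surface of Euler characteristic
$2-2g$, so we may identify it with $S$. Removing one $Y_i$ leaves a
connected chain, so each $Y_i$ is nonseparating. Every gluing circle occurs
in two boundaries, with opposite orientations. Hence, for every $u$,
\[(2g-2)\,\tau(u)=\sum_i w(\partial Y_i)=0.\qedhere\]
\end{proof}

\subsection{Relation with \cite[Proposition 2]{Ma}}
The surjectivity of
$$\pi^*\colon\Het^2(\Mg,\mathbb{G}_m)\to\Het^2(\mathcal{M}_{g,1},\mathbb{G}_m),$$
which is an ingredient in Ma's proof, can now be read off from
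Theorem \ref{main}. Since $\Mg$ is normal, $\Het^1(\Mg,\Z)=0$. The degree
sequence therefore gives
$$\Het^1(\Mg,\mathrm{R}^1\pi_*\mathbb{G}_m)
\cong\Het^1(\Mg,J)/\langle[\Pic^1]\rangle=0.$$
We also have $\mathrm{R}^2\pi_*\mathbb{G}_m=0$, as for any smooth proper
family of curves over a smooth variety \cite[Corollaire 3.2]{Gr}. The Leray
spectral sequence then shows that $\pi^*$ is onto for all $g\geq2$.

\end{document}
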